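\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\mfm}{{\mathfrak M}}
\newcommand{\mff}{{\mathfrak F}}
\newcommand{\lochom}{{\mathcal Hom}}
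\newcommand{\Pic}{\mathrm{Pic}}

\title{Higher Rank ADHM Invariants and Black Hole Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equivariant D6-D2-D0 invariants of local Calabi-Yau curves of odd genus $g$ are
studied for arbitrary D6-rank. Their partition function is proven to be a Laurent
polynomial which is nonnegative on the unit circle. Using this result, the invariants
of D2-charge $r$ and D6-rank $v\geq 8r$ are shown to reach $(v/2r)^{(g-1)r^2}$.
Their logarithm therefore grows at least quadratically in the charges, which is the
rate required by the Bekenstein-Hawking area law.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

ADHM sheaves on curves were introduced by Diaconescu \cite{modADHM} as a model for
D6-D2-D0 bound states on local Calabi-Yau threefolds. Chuang, Diaconescu and Pan
\cite{CDP} computed their wallcrossing in D6-rank two. Their aim was to extend the
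local tests \cite{AOSV} of the OSV conjecture \cite{OSV} to black holes carrying
D6-charge. Such a test presupposes that the local invariants are large enough to
describe a black hole. The entropy of a four dimensional black hole is homogeneous of
degree two in its charges, so the invariant of charge $\Lambda\gamma$ should reach
$\exp(c\Lambda^2)$ as $\Lambda\to\infty$. Lower bounds of this kind are difficult
because the invariants are signed counts. See \cite{DM} for the role of cancellations
in this problem, and \cite{AKP} for the numerical evidence on compact threefolds.

For local Calabi-Yau curves there is no such growth in D6-rank one. In that case the
partition function of degree $r$ is a sum over partitions of $r$ of products of sines
\cite{BP,OP}, and its coefficients are at most exponential in $r$. The purpose of this
paper is to prove that quadratic entropy does appear when the D6-rank grows together
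with the D2-charge.

The closest earlier results are the following. Monavari \cite{Monavari} described the
torus fixed loci of the rank one theory, and Schimpf \cite{Schimpf} expressed that theory
in terms of Bethe roots. In arbitrary rank, sums over Bethe roots are familiar in the
physics literature as twisted indices \cite{NS,BZ}. Large charge limits have been extracted
from a single solution of the Bethe equations, see for example \cite{HM} for the ADHM
quiver. This leaves open whether the other solutions cancel it. Similarly, Holla's
numbers of maximal subbundles \cite{Holla} have quadratic entropy, but they account for only
one of many fixed loci, and the remaining loci contribute with both signs. The main new
result here is that no cancellation occurs among the Bethe solutions.

The geometric data consist of a smooth complex projective curve $X$ of genus $g\geq 1$
and line bundles $M_1,M_2$ of degree $1-g$ such that
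$M=M_1\otimes M_2\simeq K_X^{-1}$. The total space of $M_1^{-1}\oplus M_2^{-1}$ is a
Calabi-Yau threefold. Let $\mfm(r,e,v)$ be the moduli space of stable ADHM sheaves of
rank $r$ and degree $e$ framed by $\CO_X^{\oplus v}$, constructed in \cite{modADHM}.
The integers $r$, $v$ and $n=e-r(g-1)$ are the D2, D6 and D0-charges. The torus
${\bf T}=(\IC^\times)^2$ scales the two line bundles, with equivariant parameters
$t_1,t_2$. The invariants studied below are the Calabi-Yau limits
\be\label{eq:definv}
A(r,n,v)=\lim_{t_1+t_2\to 0}\ \int_{[\mfm(r,e,v)]^{vir}}1\ \in\IQ,\qquad
Z_{r,v}(q)=\sum_{n\in\IZ}A(r,n,v)\,q^n,
\ee
whose existence is checked in section (\ref{cylimit}). For $v=1$ they are the local
stable pair invariants of $X$.

\begin{theo}\label{positivitythm}
Suppose $g$ is odd. For all $r,v\geq 1$ the series $Z_{r,v}(q)$ is a Laurent polynomial, and
\[
Z_{r,v}(q)\geq 0\qquad\text{for all}\ \ |q|=1 .
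\]
In particular $A(r,-n,v)=A(r,n,v)$ and $|A(r,n,v)|\leq A(r,0,v)$ for all $n\in\IZ$.
\end{theo}

\begin{theo}\label{entropythm}
Suppose $g\geq 3$ is odd and $v\geq 8r$. Then
\be\label{eq:mainbound}
Z_{r,v}(q)\geq\Big(\frac{v}{2r}\Big)^{(g-1)r^2}\qquad\text{for all}\ \ |q|=1 .
\ee
\end{theo}

Averaging \eqref{eq:mainbound} over the unit circle yields the following.

\begin{coro}\label{arealaw}
Under the same assumptions, for every integer $\Lambda\geq 1$ the invariant
$A(\Lambda r,0,\Lambda v)$ is positive, and
\[
\log A(\Lambda r,0,\Lambda v)\ \geq\ \Lambda^2\,(g-1)\,r^2\log\frac{v}{2r}.
\]
\end{coro}

The proof proceeds as follows. Section (\ref{wallsect}) shows that all wallcrossing terms vanish
in positive genus, so that $Z_{r,v}$ is a Laurent polynomial. Section (\ref{bethesect})
writes the fully equivariant partition function as a sum of $(g-1)$-th powers of
algebraic functions, indexed by Bethe solutions. In section (\ref{realsect}) these
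functions are proven to be real for suitable values of the parameters, using the formula of
Maulik and Okounkov \cite{MO} for the quantum cohomology of instanton moduli spaces.
Theorem (\ref{positivitythm}) follows since $g-1$ is even. It then suffices to exhibit one
large term, which is done in section (\ref{growthsect}).

\begin{rema}
$(i)$ The invariants \eqref{eq:definv} are those of \cite{modADHM} at the origin of the
Coulomb branch, where the equivariant parameters of the framing vanish. They are not the
Joyce-Song invariants of \cite{CDP}, in which the framing is divided by $GL(v)$.
Nothing is claimed here about the growth of the latter.

$(ii)$ Only the lower bound in the area law is proven. A matching upper bound, the exact
coefficient of $\Lambda^2$ and the OSV formula itself are not obtained. The parity of $g$ and
the condition $\deg M_1=\deg M_2$ are both used in the proof of positivity.
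\end{rema}

\section{Framed ADHM invariants}\label{adhmsect}

\subsection{Definitions and basic properties}\label{defbasic}
Fix a vector space $V$ of dimension $v$. A framed ADHM sheaf of type $(r,e)$ is a vector
bundle $E$ of rank $r$ and degree $e$ on $X$ together with morphisms
\[
\Phi_j:E\otimes M_j\to E\ \ (j=1,2),\qquad \phi:E\otimes M\to V\otimes\CO_X,\qquad
\psi:V\otimes\CO_X\to E
\]
such that $[\Phi_1,\Phi_2]+\psi\circ\phi=0$. Isomorphisms act as the identity on $V$.
Objects with $V=0$ will be called unframed. A $\Phi$-invariant subbundle
$E'\subseteq E$ is an unframed subobject if $\phi$ vanishes on it, and $E/E'$ is an
unframed quotient if $\mathrm{Im}(\psi)\subseteq E'$.

\begin{defi}
Let $\delta\in\IR$. A framed ADHM sheaf is $\delta$-(semi)stable if each nonzero unframed
subobject has slope $(\leq)\ (e+\delta)/r$ and each nonzero unframed quotient has slope
$(\geq)\ (e+\delta)/r$.
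\end{defi}

The following facts are part of the theory of decorated bundles
\cite[Sect. 2.9]{Schmitt}, see also \cite{modADHM,chamberI}. The $\delta$-semistable objects of
type $(r,e)$ form a stack of finite type. Its GIT moduli space is projective over an
affine space parameterizing the invariants attached to oriented cycles of the quiver.
There are finitely many critical values of $\delta$. For $\delta\gg0$ stability means that there are no
nonzero unframed quotients, and the moduli space is $\mfm(r,e,v)$. For $\delta\ll0$ it
means that there are no nonzero unframed subobjects. The duality $E\mapsto E^\vee\otimes K_X$
exchanges these two conditions. Note that $\mfm(r,e,v)$ is a space of twisted quasimaps
\cite{CKM} from $X$ to the moduli space $N(r,v)$ of framed torsion free sheaves on $\IP^2$
of rank $v$ and second Chern class $r$.

The torus ${\bf T}$ scales $\Phi_1,\Phi_2,\phi$ with weights $t_1,t_2$ and
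\[
\hbar=t_1+t_2 .
\]
Every oriented cycle has nonzero weight, hence the ${\bf T}$-fixed loci of all these moduli
spaces are projective. A maximal torus ${\bf A}\subset GL(V)$ also acts. It will be convenient to
denote the weights of $V$ by $a_i-\hbar/2$, $1\leq i\leq v$.

Let $\pi$ denote the projection along $X$ and let ${\sf h}$ be the character of weight
$\hbar$. The virtual tangent class is
\be\label{eq:tangent}
\begin{aligned}
\CT&=\CN-\CN^\vee\otimes{\sf h},\\
\CN&=R\pi_*\big(\lochom(E\otimes M_1,E)+\lochom(V\otimes\CO_X,E)-\lochom(E,E)\big).
\end{aligned}
\ee
This symmetry comes from a presentation as a critical locus. Over a finite type open
substack of the stack of bundles, represent the derived pushforward of the first two terms
in $\CN$ by a complex of vector bundles $d:C^0\to C^1$. The function
$W(c,\xi)=\langle\xi,dc\rangle$ on the total space of $C^0\oplus(C^1)^\vee\otimes{\sf h}$ has weight
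$\hbar$. By Serre duality its critical locus is the stack of framed ADHM sheaves, with
$c=(\Phi_1,\psi)$ and $\xi=(\Phi_2,\phi)$. This is the dual obstruction cone of \cite{JT}.
By Siebert's formula \cite{Siebert}, the virtual cycle of a fixed locus depends only on its scheme
structure and on the K-theory class of its obstruction theory. Therefore the resulting invariants agree with
those of \cite{modADHM}.

Using virtual localization \cite{GP} with respect to ${\bf T}\times{\bf A}$, set
\[
Z(q;t,a)=\sum_{e\in\IZ}q^{e-r(g-1)}\int_{[\mfm(r,e,v)]^{vir}}1 .
\]
The coefficients are rational functions of $(t,a)$, homogeneous of degree zero.

\subsection{The Calabi-Yau limit}\label{cylimit}

\begin{lemm}\label{limitlemma}
The coefficients of $Z(q;t,a)$ are regular at $a=0$ if $t_1/t_2\notin\IQ$. The coefficients
of $Z(q;t,0)$ are rational functions of $t_1/t_2$ which are regular at $t_1/t_2=-1$.
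\end{lemm}

{\it Proof.} The first statement follows by localizing with respect to ${\bf T}$ alone,
since the ${\bf T}$-fixed locus is projective. For the second, let $F$ be a ${\bf T}$-fixed
component of virtual dimension $d$. Write its virtual normal bundle as $N'+N''$, where
$N'$ contains the weights which are multiples of $\hbar$. The involution
$w\mapsto\hbar-w$ preserves the set of such weights. Hence \eqref{eq:tangent} implies that
$N''$ has rank zero and $N'$ has rank $-d$. Then the part of $1/e(N')$ of codimension $j$ on $F$ is a
multiple of $\hbar^{d-j}$, while the part of $1/e(N'')$ of codimension $d-j$ is
$t_1^{j-d}$ times a power series in $\hbar/t_1$. Since $j\leq d$, the integral over
$[F]^{vir}$ is a power series in $\hbar/t_1$.

\hfill $\Box$

Thus $Z_{r,v}(q)$ is the value of $Z(q;t,0)$ at $\hbar=0$. The order of the two limits matters.
If $\hbar$ is set to zero first, the terms of $\CT$ which mix different summands of $V$
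contribute only a sign, and the theory factorizes into rank one theories.

\subsection{Wallcrossing}\label{wallsect}
The next proof uses the master spaces of Thaddeus \cite{Thaddeus} and auxiliary flags as in
\cite{Mochizuki}. The residue computation is the usual one for symmetric obstruction theories,
compare \cite{KLT}.

\begin{prop}\label{polyprop}
For $g\geq 1$ the series $Z(q;t,a)$ is a Laurent polynomial in $q$.
\end{prop}

{\it Proof.} An object with no unframed quotient is generically generated by the images of
$V\otimes M_1^c\otimes M_2^d$ with $c+d<r$. Hence $\mfm(r,e,v)$ is empty if $e<-r^2(g-1)$.
By duality, the moduli space for $\delta\ll0$ is empty if $e\gg0$. It therefore suffices to
prove that the integral of $1$ changes at most by a nonzero factor at each critical value
$\delta_c$.

Let $\mfm_c$ be the stack of $\delta_c$-semistable objects and $N_c$ its moduli space. Fix
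$p\in X$ and let $\mff\to\mfm_c$ be the bundle of complete flags in the fiber $E_p$. Choose
rational numbers $w_1>\cdots>w_r$ such that the averages
$|J|^{-1}\sum_{j\in J}w_j$ are distinct for distinct nonempty subsets
$J\subseteq\{1,\ldots,r\}$. Consider GIT quotients of $\mff$ relative to $N_c$, with weight
$w_j+\tau$ on the $j$-th graded piece of the flag. By the Hilbert-Mumford criterion, a point is
$\tau$-semistable if and only if
\[
\sum_{j\in J}(w_j+\tau)\leq0,\qquad\text{respectively}\qquad\sum_{j\in J}(w_j+\tau)\geq0,
\]
for each unframed subobject, respectively quotient, of slope $(e+\delta_c)/r$. Here $J$ is the set
of indices at which the induced flag jumps. For $\tau\gg0$ and $\tau\ll0$ the quotients
are the flag bundles over the moduli spaces on the two sides of $\delta_c$.

By the choice of the $w_j$, each critical value of $\tau$ determines a unique subset $J$.
A strictly semistable closed point is then a direct sum $\CE_1\oplus\CF$ of two stable objects
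with flags, where $\CF$ is unframed, and its stabilizer is $\IC^\times$. The master space $\IM$ of
this wall is an open Deligne-Mumford substack of a $\IP^1$-bundle over $\mff$, proper over $N_c$.
It carries a $\IC^\times$-action which is trivial on $N_c$. The fixed loci are the two adjacent quotients
$F_\pm$ and the locus $F_0$ of direct sums.

The flag bundle and the $\IP^1$-bundle are pulled back from the stack of vector bundles. Hence
$\IM$ and the GIT quotients are open in critical loci of pullbacks of $W$. They have equivariant perfect
obstruction theories of the form $\CN-\CN^\vee\otimes{\sf h}$, where $\CN$ is now the tangent class of the
ambient smooth stack. On a flag bundle the virtual cycle acquires the Euler class of the twisted relative
cotangent bundle, which multiplies the integral of $1$ by $\pm r!$.

Let $z$ be the equivariant parameter of $\IC^\times$. The pushforward of $[\IM]^{vir}$ to $N_c$ is
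a polynomial in $z$. In the localization formula, a fixed component $F$ on which the moving part
of $\CN$ has weight spaces $\CN_k$ contributes
\[
[F]^{vir}\cap\prod_{k\neq0}\frac{e(\CN_k^\vee\otimes{\sf h})}{e(\CN_k)}
=\pm[F]^{vir}\cap\Big(1-\frac{\hbar}{z}\sum_{k\neq0}\frac{\mathrm{rk}\,\CN_k}{k}+O(z^{-2})\Big).
\]
On $F_\pm$ the moving part is a line bundle. Taking the coefficient of $z^{-1}$ shows that the
integrals of $1$ over $F_+$ and $F_-$ are proportional, with a nonzero factor, up to multiples of the
integrals of $1$ over the components of $F_0$.

These last integrals vanish. Indeed $\Pic^0(X)$ acts on $F_0$ by tensoring $\CF$ with line bundles
trivialized at $p$. Fixing the determinant of $\CF$ yields a finite \'etale cover
$F_0'\times\Pic^0(X)\to F_0$. The virtual tangent class of $F_0$ depends on the bundle underlying $\CF$ only through
its endomorphisms and its flag, so it is pulled back from $F_0'$. By Siebert's formula, all
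cycles in the ${\bf T}\times{\bf A}$-localization formula for $F_0$ then lift to products with
$[\Pic^0(X)]$. As $g\geq1$, they have no zero dimensional part.

\hfill $\Box$

\section{A Bethe root formula}\label{bethesect}

\subsection{Bethe equations}\label{betheeq}
Suppose $E$ is a direct sum of line bundles $E_\alpha$, $1\leq\alpha\leq r$. Let $x_\alpha$ be the
equivariant first Chern class of $E_\alpha$ at $p\in X$, and set $x_{\alpha\beta}=x_\alpha-x_\beta$,
$n_\alpha=\chi(E_\alpha)$. Then $\CT=\sum_\ell\sigma_\ell\,R\pi_*\CL_\ell$, where the line bundles
$\CL_\ell$, their first Chern classes $\ell$ at $p$, and the signs $\sigma_\ell$ are as follows.
\be\label{eq:table}
\begin{array}{llcl}
\CL_\ell & \ell & \sigma_\ell & \chi(\CL_\ell)\\ \hline
\lochom(E_\beta\otimes M_j,E_\alpha) & x_{\alpha\beta}+t_j & + & n_\alpha-n_\beta\\
\lochom(E_\beta,E_\alpha) & x_{\alpha\beta} & - & n_\alpha-n_\beta+1-g\\
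\lochom(E_\beta\otimes M,E_\alpha) & x_{\alpha\beta}+\hbar & - & n_\alpha-n_\beta+g-1\\
\lochom(\CO_X,E_\alpha) & \hbar/2+x_\alpha-a_i & + & n_\alpha\\
\lochom(E_\alpha\otimes M,\CO_X) & \hbar/2-x_\alpha+a_i & + & -n_\alpha
\end{array}
\ee
The forms $x_{\alpha\alpha}=0$ will be omitted from all sums and products over $\ell$. Define
\be\label{eq:Bdef}
\begin{aligned}
B_\alpha(x)&=\prod_\ell\ell^{\,\sigma_\ell\,\partial\ell/\partial x_\alpha}
=(-1)^{r-1}\prod_{i=1}^v\frac{\hbar/2+x_\alpha-a_i}{\hbar/2-x_\alpha+a_i}
\prod_{\beta\neq\alpha}S(x_{\alpha\beta}),\\
S(x)&=\frac{(t_1+x)(t_2+x)(\hbar-x)}{(t_1-x)(t_2-x)(\hbar+x)} .
\end{aligned}
\ee
The matrix $H_{\alpha\beta}=\partial\log B_\alpha/\partial x_\beta$ is symmetric. Set
\be\label{eq:handle}
\CH(x)=\Omega(x)\det H(x),\qquad
\Omega(x)=\hbar^r\prod_{\alpha\neq\beta}\frac{x_{\alpha\beta}+\hbar}{x_{\alpha\beta}} .
\ee
The function $\CH$ is symmetric in $x_1,\ldots,x_r$. The Bethe equations are
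\be\label{eq:bethe}
B_\alpha(x)=q,\qquad 1\leq\alpha\leq r .
\ee
A solution will be called regular if none of the forms $\ell$ vanishes at it and $\det H\neq0$.

The fixed points of $N(r,v)$ are indexed by $v$-tuples $\lambda$ of Young diagrams with $r$
boxes in total. Use the boxes as the indices $\alpha$, and order them partially by their coordinates
within each diagram. For the box $\alpha=(c,d)$, $c,d\geq0$, of the $i$-th diagram write
\[
x_\alpha=a_i-\hbar/2-ct_1-dt_2+u_\alpha,\qquad u_\alpha=\prod_{\beta\geq\alpha}\zeta_\beta .
\]
If $\beta<\alpha$, then $u_\beta/u_\alpha$ is a monomial of positive degree in the variables $\zeta$.
The following lemma is due to Schimpf \cite{Schimpf} for $v=1$.

\begin{lemm}\label{rootlemma}
For generic $(t,a)$ one has $B_\alpha=\zeta_\alpha\cdot(\text{unit})$ in the ring of convergent
power series in $\zeta$. Hence \eqref{eq:bethe} has a unique solution $x^\lambda(q)$ with
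$\zeta=O(q)$. It is regular for small $q\neq0$, and none of its coordinates is constant in $q$.
\end{lemm}

{\it Proof.} The forms $\ell$ which vanish at $u=0$ are $u_\alpha$ for $\alpha=(0,0)$, the forms
$u_\alpha-u_{\alpha-(1,0)}$ and $u_\alpha-u_{\alpha-(0,1)}$, all with $\sigma_\ell=+$, and
$u_\alpha-u_{\alpha-(1,1)}$, with $\sigma_\ell=-$. Each of them is $u_\alpha$ times a unit. For every
$\alpha$ the signs of those which are present add up to $1$. Therefore, up to a unit,
\[
B_\alpha=\frac{u_\alpha\,u_{\alpha+(1,1)}}{u_{\alpha+(1,0)}\,u_{\alpha+(0,1)}}=\zeta_\alpha ,
\]
where boxes outside $\lambda$ are omitted. The remaining statements follow from the inverse function
theorem, since each $\zeta_\alpha(q)$ has a simple zero at $q=0$.

\hfill $\Box$

\subsection{Localization}\label{localization}

\begin{prop}\label{betheprop}
For generic $(t,a)$ and small $q\neq0$,
\be\label{eq:betheformula}
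Z(q;t,a)=\sum_\lambda\CH\big(x^\lambda(q)\big)^{g-1}.
\ee
\end{prop}

{\it Proof.} A ${\bf T}\times{\bf A}$-fixed quasimap takes a value $\lambda$ at the generic point of
$X$. It has $\phi=0$ and $E=\bigoplus_\alpha E_\alpha$, with
$E_\alpha=M_1^c\otimes M_2^d(D_\alpha)$ for $\alpha=(c,d)$. The $D_\alpha$ are effective divisors
such that $D_\beta\leq D_\alpha$ whenever $\beta\leq\alpha$. Fixing $m_\alpha=\deg D_\alpha\geq0$
yields a fixed locus $F$, which is a product of the double nested Hilbert schemes of
\cite{Monavari}, and
\be\label{eq:degrees}
n_\alpha=m_\alpha-(c+d+1)(g-1).
\ee
The class $u_\alpha$ is the first Chern class of $\CO(D_\alpha)$ at $p$.

The integral over $F$ will be converted into a residue one box at a time. Let $\alpha$ be a maximal
box, and let $F'$ be the fixed locus obtained by forgetting it. Denote by $D_1,D_2,D_0$ the divisors
of the boxes $\alpha-(1,0)$, $\alpha-(0,1)$, $\alpha-(1,1)$, a missing box having the zero divisor.
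Since $D_0\leq D_1,D_2$,
\[
\CK=\mathrm{Ker}\Big(\pi_*\CO(D_\alpha)|_{D_1}\oplus\pi_*\CO(D_\alpha)|_{D_2}\longrightarrow
\pi_*\CO(D_\alpha)|_{D_0}\Big)
\]
is a vector bundle on $F'\times S^{m_\alpha}(X)$, and $F$ is the zero scheme of its tautological
section. The map $F\to F'$ is compatible with the obstruction theories. By \eqref{eq:table} its relative
virtual tangent class is
\be\label{eq:reltangent}
R\pi_*\big(\CO(D_\alpha-D_1)+\CO(D_\alpha-D_2)-\CO(D_\alpha-D_0)-\CO\big)=T_{S^{m_\alpha}(X)}-\CK .
\ee
A virtual pullback \cite{Manolache} depends only on this class, again by Siebert's formula. Hence $[F]^{vir}$
pushes forward to $e(\CK)\cap([F']^{vir}\times[S^{m_\alpha}(X)])$.

For any power series $f(u_\alpha)$ with coefficients pulled back from $F'\times\Pic^{m_\alpha}(X)$,
the Abel-Jacobi map gives
\[
\int_{S^{m_\alpha}(X)}f=\int_{\Pic^{m_\alpha}(X)}\mathrm{Res}_{u_\alpha=0}\
\frac{f(u_\alpha)\,du_\alpha}{e(R\pi_*\CO(D_\alpha))}.
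\]
Here $\CO(D_\alpha)$ is written as a Poincar\'e bundle twisted by a line bundle of class $u_\alpha$, and
$u_\alpha$ is treated as a formal variable. By \eqref{eq:reltangent}, inserting $e(\CK)$ replaces the
denominator by the product of the classes $e(R\pi_*\CL_\ell)^{\sigma_\ell}$ over the forms attached to
$\alpha$ in the proof of lemma (\ref{rootlemma}), expanded in powers of $u_\beta/u_\alpha$, $\beta<\alpha$. The
forms which do not vanish at $u=0$ make up the virtual normal bundle. By induction on the number of boxes, the contribution
of $F$ is
\be\label{eq:ct}
\mathrm{CT}_\zeta\Big[\prod_\alpha u_\alpha\int_{\prod_\alpha\Pic^{m_\alpha}(X)}\
\prod_\ell e(R\pi_*\CL_\ell)^{-\sigma_\ell}\Big],
\ee
where $\mathrm{CT}_\zeta$ is the constant term of a Laurent series in $\zeta$. This holds for all
$m_\alpha\geq0$, including those for which $F$ is empty.

The Picard integral is evaluated as in \cite{MarianOprea}. Let $\gamma_\alpha\in H^1(X)\otimes H^1(\Pic)$ be the mixed
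K\"unneth component of $c_1(E_\alpha)$, and write
$\gamma_\alpha\gamma_\beta=-2\,[p]\,\theta_{\alpha\beta}$. The Grothendieck-Riemann-Roch theorem gives
\[
e(R\pi_*\CL_\ell)=\ell^{\,\chi(\CL_\ell)}\exp\Big(-\frac1\ell\sum_{\alpha,\beta}
\frac{\partial\ell}{\partial x_\alpha}\frac{\partial\ell}{\partial x_\beta}\,\theta_{\alpha\beta}\Big).
\]
By \eqref{eq:table} the integrand in \eqref{eq:ct} is therefore
$\Omega^{g-1}\prod_\alpha B_\alpha^{-n_\alpha}\exp(\sum H_{\alpha\beta}\theta_{\alpha\beta})$.
The exponential integrates to $(\det H)^g$. The matrix expressing $\log u$ in terms of $\log\zeta$ is
unitriangular, so
\be\label{eq:jacobian}
\prod_\alpha u_\alpha\cdot\det H=\det\big(\partial\log B_\alpha/\partial\log\zeta_\beta\big).
\ee
Changing variables from $\zeta$ to $B$ shows that \eqref{eq:ct} is the coefficient of
$\prod_\alpha B_\alpha^{n_\alpha}$ in $\CH^{g-1}$.

Finally, \eqref{eq:jacobian} is a unit, and $\Omega$ is a unit times the product of the $u_\alpha$ with
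$cd\neq0$. Hence $\CH$ is a unit times $\prod_\alpha B_\alpha^{-(c+d+1)}$. The exponents which can occur in
$\CH^{g-1}$ are thus exactly those allowed by \eqref{eq:degrees}, and summing over $m_\alpha\geq0$ amounts to
setting all $B_\alpha$ equal to $q$.

\hfill $\Box$

\begin{rema}\label{untwisted}
The same proof applies to $X=\IP^1$ with trivial $M_1,M_2$, and allows insertions. The functions $B_\alpha$
are unchanged, and only the factor $\Omega$ is different. In particular, inserting $c_1(E_p)$ multiplies the
contribution of $\lambda$ by $\sum_\alpha x^\lambda_\alpha(q)$.
\end{rema}

\section{Reality of Bethe roots}\label{realsect}

A point $(q,t,a)$ will be called unitary if
\[
|q|=1,\qquad t_2=-\overline{t_1},\qquad a\in\IR^v .
\]
Then $\hbar$ is imaginary, and \eqref{eq:Bdef}, \eqref{eq:handle} imply
\be\label{eq:conj}
\overline{B_\alpha(x)}=B_\alpha(\overline x)^{-1},\qquad\overline{\CH(x)}=\CH(\overline x).
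\ee
Thus complex conjugation permutes the solutions of \eqref{eq:bethe}. The goal of this section is to prove that
it fixes each solution occurring in \eqref{eq:betheformula}, up to reordering. The idea of deriving such a statement
from a Hermitian Hamiltonian is well known for spin chains \cite{Vladimirov,MTV}.

\subsection{Comparison with quantum cohomology}\label{qhsect}
Let $Q(q)$ be the operator of equivariant quantum multiplication on $N(r,v)$ by the first Chern class of the
tautological bundle. Let $\alpha^{(i)}_k$, $1\leq i\leq v$, be Heisenberg operators on a tensor product of $v$ Fock
spaces, with $[\alpha^{(i)}_k,\alpha^{(j)}_{l}]=k\delta_{ij}\delta_{k,-l}$, and set
$\beta_k=\sum_i\alpha_k^{(i)}$. Two results of Maulik and Okounkov \cite{MO} will be used.

First, $Q$ generates the quantum cohomology ring, so that $1$ is a cyclic vector for $Q$ over the field of
fractions. Second, in the stable basis $Q$ differs by a scalar from the restriction to degree $r$ of
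\be\label{eq:MO}
\begin{aligned}
&\frac{\sqrt{-t_1t_2}}{2}\sum_{i}\sum_{k,l>0}\big(\alpha^{(i)}_{-k}\alpha^{(i)}_{-l}\alpha^{(i)}_{k+l}
+\alpha^{(i)}_{-k-l}\alpha^{(i)}_{k}\alpha^{(i)}_{l}\big)
+\sum_i\sum_{k>0}a_i\,\alpha^{(i)}_{-k}\alpha^{(i)}_k\\
&+\frac\hbar2\sum_{k>0}k\Big(\sum_{i<j}\big(\alpha^{(j)}_{-k}\alpha^{(i)}_k-\alpha^{(i)}_{-k}\alpha^{(j)}_k\big)
+\frac{1+q^k}{1-q^k}\,\beta_{-k}\beta_k\Big).
\end{aligned}
\ee
Here the Heisenberg operators of \cite{MO} have been rescaled, and sign conventions for $q$, $t$ and $a$ have been
suppressed since they play no role below. At a unitary point $-t_1t_2=|t_1|^2$, while $\hbar$ and
$(1+q^k)/(1-q^k)$ are imaginary. Hence \eqref{eq:MO} is Hermitian for the standard inner product, in which
$\alpha^{(i)}_{-k}$ is adjoint to $\alpha^{(i)}_k$.

The relation between the spectrum of $Q$ and the Bethe equations is known \cite{AO}. An argument is included
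in order to identify the relevant solutions.

\begin{lemm}\label{spectrum}
The series $\sum_\alpha x^\lambda_\alpha(q)$ are eigenvalues of $Q(q)$, up to a scalar series
independent of $\lambda$ and the above sign conventions.
\end{lemm}

{\it Proof.} In the setting of remark (\ref{untwisted}), let $\IC^\times$ rotate $\IP^1$ with weight $z$, and take $p=0$. Let
$I_\lambda(q,z)$ be the restriction to $\lambda$ of the small $I$-function of $N(r,v)$. Set
$\nabla=c_\lambda+zq\partial_q$, where $c_\lambda$ is the restriction of the tautological divisor. By
localization, the contribution of $\lambda$ to the integral of $1$ is $I_\lambda(q,z)I_\lambda(q,-z)/e(T_\lambda)$. Inserting
$c_1(E_p)$ applies $\nabla$ to the first factor. Both expressions are regular at $z=0$ coefficientwise,
because the ${\bf T}\times{\bf A}$-fixed loci are projective. Hence $\nabla I_\lambda/I_\lambda$ is regular at $z=0$, with value
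$\sum_\alpha x^\lambda_\alpha(q)$.

The terms of positive degree in the $I$-function are divisible by $\hbar$, the weight of the symplectic form. By
homogeneity, $I=1+f(q)/z+O(z^{-2})$ for a scalar series $f$. The mirror theorem for semipositive targets with isolated fixed
points \cite{CK} then reads $I=e^{f/z}J$, where $J$ is the small $J$-function. Thus $\nabla J_\lambda/J_\lambda$ is also regular
at $z=0$, with value $L=\sum_\alpha x_\alpha^\lambda-qf'$, and $\nabla^kJ_\lambda/J_\lambda$ has the value $L^k$.

By the quantum differential equation, $\nabla^kJ_\lambda$ is the pairing of a fixed vector with
$(Q+zq\partial_q)^k\,1$. Since $1$ is cyclic for $Q$, these vectors satisfy a linear relation which reduces at $z=0$ to a
nonzero multiple of the characteristic polynomial of $Q$. Dividing the corresponding relation among the $\nabla^kJ_\lambda$ by $J_\lambda$ and
setting $z=0$ shows that $L$ is a root of this polynomial.

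\hfill $\Box$

\begin{coro}\label{differences}
Suppose $x,x'$ are obtained by continuing $x^\lambda,x^\mu$ along the same path to a unitary point at which $q$ is
not a root of unity. Then $\sum_\alpha x_\alpha-\sum_\alpha x'_\alpha$ is real.
\end{coro}

{\it Proof.} By lemma (\ref{spectrum}), near $q=0$ this difference is a root of the characteristic polynomial of
the adjoint action of \eqref{eq:MO}. The coefficients of that polynomial are rational functions of $(q,t,a)$, so the
relation persists along the path. At the endpoint all its roots are real.

\hfill $\Box$

\subsection{Auxiliary framings}\label{auxsect}
Corollary (\ref{differences}) concerns only the sum of the roots. The roots themselves will be recovered by applying it
in higher D6-rank, with the new framing parameters close to infinity.

The regular solutions of \eqref{eq:bethe} form a smooth variety, \'etale over the space of parameters $(q,t,a)$. Let
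$\CB$ be the union of its connected components which contain one of the germs $x^\lambda$. By lemma (\ref{rootlemma})
there is a nonempty Zariski open set $U$ of parameters over which $\CB$ is a finite covering and all the derivatives
$\partial_qx_\alpha$ are nonzero. It may be assumed that $\hbar\neq0$ and $q\neq0,\pm1$ on $U$. A unitary point will be
called generic if it lies in $U$ and $q$ is not a root of unity. The unitary locus is Zariski dense, so generic points are
dense in it.

\begin{prop}\label{realprop}
If $x\in\CB$ lies over a generic unitary point, the set $\{x_1,\ldots,x_r\}$ is invariant under complex conjugation. In
particular $\CH(x)$ is real.
\end{prop}

{\it Proof.} Choose a path $\Gamma$ in $U$, starting at a point with $q$ small, along which some $x^\lambda$ continues to
$x$. Let $m\geq r$ be even, and increase the D6-rank to $v+m$, with new parameters $b_1,\ldots,b_m$. This multiplies
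$B_\alpha$ by $\exp R(x_\alpha)$, where
\be\label{eq:R}
R(x)=-\sum_{k\geq1}P_k\,\frac{(x+\hbar/2)^k-(x-\hbar/2)^k}{k},\qquad P_k=\sum_{j=1}^mb_j^{-k}.
\ee
Consider two solutions of the new equations.

The first is indexed by $\lambda$, with the $m$ new diagrams empty. Since $\Gamma$ is compact and the solution along it is regular,
for large $b$ this solution continues along $\Gamma$. Its endpoint $x(b)$ is analytic in $(1/b_1,\ldots,1/b_m)$ near zero, and it
reduces to $x$ at zero.

The second is indexed by single boxes in the first $r$ new diagrams. Suppose the $b_j$ and their differences are large, and put
$x'_j=b_j+y_j$, $1\leq j\leq r$. The equations are then a small perturbation of
\[
\frac{\hbar/2+y_j}{\hbar/2-y_j}=\pm q ,
\]
which have a unique solution, nondegenerate all along $\Gamma$. Hence $x'$ continues along $\Gamma$ as the unique nearby
solution. For real $b$ its endpoint is real, by uniqueness and \eqref{eq:conj}.

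Corollary (\ref{differences}), applied in rank $v+m$, now shows that $\sum_\alpha x_\alpha(b)$ is real on an open set of
real vectors $b$. Hence its Taylor series in the $1/b_j$ has real coefficients. By \eqref{eq:R} this is a power series in the
$P_k$, and $P_1,\ldots,P_m$ are algebraically independent. Therefore the coefficient of the linear term $P_k$ is real for $k\leq m$.

To first order the variation of $x$ satisfies $\sum_\beta H_{\alpha\beta}\,\delta x_\beta=-R(x_\alpha)$. Moreover $H$ is symmetric and
$\sum_\beta H_{\alpha\beta}\,q\partial_qx_\beta=1$. It follows that
\[
\sum_\alpha\delta x_\alpha=-\sum_\alpha R(x_\alpha)\,q\partial_qx_\alpha .
\]
Hence the coefficient of $P_k$ is
\[
\sum_\alpha c_\alpha\,\frac{(x_\alpha+\hbar/2)^k-(x_\alpha-\hbar/2)^k}{k\hbar},\qquad c_\alpha=\hbar\,q\partial_qx_\alpha\neq0 .
\]
The fraction is a monic polynomial of degree $k-1$ in $x_\alpha$ with real coefficients, and $m$ is arbitrarily large. Thus
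$\sum_\alpha c_\alpha x_\alpha^k$ is real for all $k\geq0$. This means that the measure $\sum_\alpha c_\alpha\delta_{x_\alpha}$
equals $\sum_\alpha\overline{c_\alpha}\,\delta_{\overline{x_\alpha}}$. The $x_\alpha$ are distinct and the $c_\alpha$ are nonzero, so
comparing supports proves the first claim. The second follows from \eqref{eq:conj} and the symmetry of $\CH$.

\hfill $\Box$

\begin{coro}\label{oneterm}
Suppose $g$ is odd. At a generic unitary point where $Z$ is regular,
\[
Z(q;t,a)\geq\CH(x)^{g-1}\geq0
\]
for every $x\in\CB$ lying over this point.
\end{coro}

{\it Proof.} Choose $\Gamma$ as above, and continue all the $x^\mu$ along it. By proposition (\ref{polyprop}) the left hand side of
\eqref{eq:betheformula} is a rational function, so the identity holds at the endpoint. One of its terms is
$\CH(x)^{g-1}$, and by proposition (\ref{realprop}) every term is an even power of a real number.

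\hfill $\Box$

{\it Proof of Theorem (\ref{positivitythm}).} Polynomiality is proposition (\ref{polyprop}). For $s>0$ set
\be\label{eq:tvalues}
t_1=s+\tfrac i2,\qquad t_2=-s+\tfrac i2,\qquad\hbar=i .
\ee
The ratio $t_1/t_2$ is not real, so by lemma (\ref{limitlemma}) $Z$ is continuous at $(q,t,0)$. Corollary (\ref{oneterm}) and the
density of generic points give $Z(q;t,0)\geq0$ for $|q|=1$. As $s\to\infty$ the ratio $t_1/t_2$ tends to $-1$, and $Z(q;t,0)$ tends to
$Z_{r,v}(q)$. The remaining statements hold for the Fourier coefficients of any nonnegative trigonometric polynomial with real
coefficients.

\hfill $\Box$

\section{Asymptotic growth}\label{growthsect}

In this section $v\geq8r$, the parameters $t$ are given by \eqref{eq:tvalues} with $s\geq10$, and $\vartheta\in[-\pi,\pi]$. As $s\to\infty$ the
Bethe equations with $a=0$ and bounded $x$ become those of the Heisenberg spin chain of length $v$. The solution constructed below is the
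analog of its lowest state with $r$ reversed spins \cite{YY}.

For $|x|\leq0.27$ write $S(x)=e^{i\Theta(x)}$ with $\Theta(0)=0$. Then
\be\label{eq:kernel}
\Theta'(x)=\frac{2}{1+x^2}-\frac{1}{(x+s)^2+1/4}-\frac{1}{(x-s)^2+1/4},\qquad|\Theta'(x)|\leq2.2 .
\ee

\begin{lemm}\label{groundstate}
For $a=0$ and $q=e^{i\vartheta}$ there is a real solution $x\in\CB$ of \eqref{eq:bethe} such that
$|x_\alpha|\leq0.13$ and $|x_{\alpha\beta}|\leq2r/v$ for all $\alpha,\beta$.
\end{lemm}

{\it Proof.} A family of solutions will first be constructed for $q=\rho^ve^{i\vartheta}$, $0<\rho\leq1$. Introduce variables
$\varphi_\alpha\in\IC$, $|\varphi_\alpha|\leq1/2$, by
\[
y_\alpha=\frac{\hbar/2+x_\alpha}{\hbar/2-x_\alpha}=\rho\,e^{-i\varphi_\alpha}.
\]
Then
\[
\Big|\frac{dx_\alpha}{d\varphi_\alpha}\Big|=\frac{|y_\alpha|}{|1+y_\alpha|^2}\leq\frac1{2+2\cos(1/2)}<0.27 .
\]
Hence $|x_{\alpha\beta}|\leq0.27\,|\varphi_\alpha-\varphi_\beta|\leq0.27$. By \eqref{eq:Bdef}, the Bethe equations follow from
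\be\label{eq:fixedpoint}
\varphi_\alpha=\frac1v\Big(\pi(2\alpha-r-1)-\vartheta+\sum_\beta\Theta(x_{\alpha\beta})\Big),\qquad1\leq\alpha\leq r .
\ee
By \eqref{eq:kernel} the right hand side has absolute value at most $(\pi+0.6)r/v<1/2$. Its Lipschitz constant in the supremum norm is
at most $1.2\,r/v\leq0.15$. Therefore \eqref{eq:fixedpoint} has a unique solution in the polydisc. This solution is nondegenerate and depends
continuously on $\rho\in[0,1]$. Subtracting two of the equations gives
\[
\big|v(\varphi_\alpha-\varphi_\beta)-2\pi(\alpha-\beta)\big|\leq0.6\,r\,|\varphi_\alpha-\varphi_\beta| .
\]
It follows that the $\varphi_\alpha$ are distinct, so the solution is regular for $\rho>0$, and that
\[
|x_{\alpha\beta}|\leq\frac{0.27\cdot2\pi\,|\alpha-\beta|}{0.925\,v}\leq\frac{2r}{v}.
\]
For $\rho=1$ one has $x_\alpha=\frac12\tan(\varphi_\alpha/2)$, and the contraction preserves real vectors. Hence the solution is real,
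with $|x_\alpha|\leq\frac12\tan\frac14<0.13$.

It remains to connect this family to one of the germs $x^\lambda$ through regular solutions. Allow $a$ to vary, and rescale
\[
y_\alpha=\rho\,\eta_\alpha,\qquad a_i=\rho\,\hbar\,a_i',\qquad q=\rho^vq' .
\]
After division by $\rho^v$, equations \eqref{eq:bethe} extend analytically to $\rho=0$, where they decouple into
\be\label{eq:decoupled}
\prod_{i=1}^v(\eta_\alpha-a_i')=(-1)^{r-1}q' .
\ee
At $\rho=0$ the family constructed above consists of $r$ distinct roots of \eqref{eq:decoupled}, with $a'=0$ and $q'=e^{i\vartheta}$. Choose a path
from this point to a point with $a'$ generic and $q'=0$, along which \eqref{eq:decoupled} has simple roots and $q'$ vanishes only at the end. For small fixed
$\rho>0$ the implicit function theorem gives a solution of \eqref{eq:bethe} along the same path, regular except at the endpoint. It ends at
$x_\alpha=a_{i(\alpha)}-\hbar/2$ with distinct indices $i(\alpha)$. Near the endpoint it is therefore $x^\lambda$, where $\lambda$ consists of
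single boxes in the diagrams $i(\alpha)$.

\hfill $\Box$

{\it Proof of Theorem (\ref{entropythm}).} Let $x$ be the solution of lemma (\ref{groundstate}). Since $\hbar=i$, equation \eqref{eq:handle} reads
\[
\CH(x)=\det G\,\prod_{\alpha<\beta}\Big(1+\frac1{x_{\alpha\beta}^2}\Big),
\]
where $G=iH$ is the real symmetric matrix with entries
\[
G_{\alpha\alpha}=\frac{v}{x_\alpha^2+1/4}-\sum_{\beta\neq\alpha}\Theta'(x_{\alpha\beta}),\qquad
G_{\alpha\beta}=\Theta'(x_{\alpha\beta})\quad(\alpha\neq\beta).
\]
By \eqref{eq:kernel} and Gershgorin's theorem, every eigenvalue of $G$ is at least $3.7\,v-4.4\,r\geq v$. Therefore
\[
\CH(x)\geq v^r\Big(\frac v{2r}\Big)^{r(r-1)}\geq\Big(\frac v{2r}\Big)^{r^2}.
\]
The solution $x$ is regular, so it extends continuously within $\CB$ to all nearby parameters. Applying corollary (\ref{oneterm}) at generic unitary
points converging to $(e^{i\vartheta},t,0)$ yields
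\[
Z(e^{i\vartheta};t,0)\geq\CH(x)^{g-1}\geq\Big(\frac v{2r}\Big)^{(g-1)r^2}.
\]
This bound is independent of $s$ and $\vartheta$. Letting $s\to\infty$ and using lemma (\ref{limitlemma}) proves \eqref{eq:mainbound}.

\hfill $\Box$

\end{document}
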